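\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\def\O{{\mathcal O}}
\def\L{{\mathcal L}}
\def\J{{\mathcal J}}
\def\G{{\mathcal G}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Gm{{\mathbb G}_m}
\def\T{{\mathbf T}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dv}{div}
\newcommand{\cyc}[1]{\langle {#1} \rangle}

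\title{Local Picard groups of arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Noether--Lefschetz theorem for curves over number fields, which controls the image of the Mordell--Weil group at one place. We use it to solve Srinivas' problem for arithmetic surfaces: (1) for a complete normal two-dimensional local ring of mixed characteristic with finite residue field and tame special fibre, we find all subgroups of the class group that come from local rings essentially of finite type over $\Z$, and (2) if the special fibre is reduced, the ring is the completion of a unique factorization domain essentially of finite type over $\Z$ exactly when it is Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

The class group of an excellent normal local ring $A$ embeds in that of its completion $R$. Srinivas asked which subgroups appear when $R$ is fixed and $A$ varies among local rings of complex varieties \cite[\S 3]{Sr}. The canonical class $\omega_R$ is always present. Parameswaran and Srinivas showed that the trivial group occurs for isolated complete intersections \cite{PS}, and Parameswaran and van Straten that $\cyc{\omega_R}$ occurs for all normal surface singularities \cite{PvS}. Brevik and Nollet obtained the trivial group for normal hypersurfaces and all subgroups for rational double points, and asked whether every finitely generated subgroup containing $\omega_R$ occurs \cite{BN1,BN2}. These results rest on Noether--Lefschetz theory: a very general member of a suitable linear system has no unexpected divisors.

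We consider the same problem over $\Z$, in dimension two. Here the divisors come from the Mordell--Weil group of a curve over a number field. There is no very general member to choose, and the specialization theorems of N\'eron and Silverman bound this group only from below. Our main tool is the following substitute.

\begin{thm}\label{NL}
Let $v$ be a finite place of a number field $K$. Let $W$ be the blow-up of $\P^2_K$ at finitely many distinct closed points, including a rational point $P$ with exceptional curve $E_P$. Let $\L$ be a very ample line bundle on $W$ of positive sectional genus with $\L\cdot E_P=1$. Fix $n\geq 1$ and a nonempty open set $\Omega\subset|\L|(K_v)$. Then there are a finite extension $L\subset K_v$ of $K$ and a smooth curve $C\in|\L|(L)\cap\Omega$ such that $\Pic C$ and $\Pic W$ have the same image in $\Pic(C_{K_v})/n\Pic(C_{K_v})$.
\end{thm}

To state the applications, call $R$ an {\em arithmetic singularity} if it is a complete normal local domain of dimension two and characteristic zero with finite residue field, say of characteristic $p$. A {\em model} of $R$ is a local ring $A$ essentially of finite type over $\Z$ with an isomorphism $\widehat A\cong R$; we regard $\Cl A$ as a subgroup of $\Cl R$. Grouping the components of the special fibre by multiplicity, write
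\[
\dv(p)=\sum_{e\geq 1} e\,V_e ,
\]
where the $V_e$ are reduced divisors on $\Spec R$ without common components. We call $R$ {\em tame} if it contains the ring of integers $\O$ of a $p$-adic field whose uniformizer $\pi$ has multiplicity prime to $p$ along every component of $\dv(\pi)$. We say that $R$ has {\em reduced fibre} if $\O$ can be chosen with $R/\pi R$ reduced.

\begin{thm}\label{tame}
Let $R$ be a tame arithmetic singularity. A subgroup of $\Cl R$ is the class group of a model of $R$ if and only if it contains $\omega_R$ and the classes of all the $V_e$.
\end{thm}

The classes $V_e$ have no counterpart over $\C$. They already prevent some rational double points from having factorial models (Example \ref{Dn}). When the fibre is reduced they vanish, and we get the arithmetic form of the theorems of \cite{PS,PvS,BN1} on factorial surface singularities.

\begin{cor}\label{ufd}
An arithmetic singularity with reduced fibre is the completion of a unique factorization domain essentially of finite type over $\Z$ if and only if it is Gorenstein.
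\end{cor}

Tameness is used only to decide which branches of the special fibre can lie on one algebraic component. We do not settle that point for wild $R$, but we show that it is the only remaining issue.

\begin{thm}\label{wild}
Let $A$ be a model of an arbitrary arithmetic singularity $R$. Every subgroup of $\Cl R$ containing $\omega_R$ and the classes of the minimal primes of $pA$ is the class group of a model of $R$.
\end{thm}

The proof of Theorem \ref{NL} does not bound the Mordell--Weil group itself. We construct torsors under the Jacobian of $C$ that are locally trivial at all places of $L$ but one, so that reciprocity restricts the rational divisors at that place. The torsors are first built on a single curve over $K$, using auxiliary primes in the manner of Mazur and Rubin \cite{MR} and the quadratic forms of Zarhin and Poonen--Rains \cite{PR}. We then move the curve, keeping its torsion module constant, until it degenerates at the auxiliary primes and the torsors become trivial there. This step adapts Moret-Bailly's construction of points \cite{MB} and recalls Taylor's use of twisted moduli spaces \cite{Ta}. To pass to singularities we follow \cite{PvS} in projecting to a hypersurface, and \cite{BN1} in putting the desired divisors into a base locus.

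Section 2 collects lemmas, Section 3 proves Theorem \ref{NL}, and Section 4 proves Theorems \ref{tame} and \ref{wild}. Examples are in Section 5. Cohomology of fields and of group schemes is \'etale cohomology.

\section{Duality and closed points}

\subsection{Duality}
Let $J$ be a Jacobian over a number field $K$, let $G=J[N]$ with Weil pairing $e_N$, and let $\delta:J(F)\to H^1(F,G)$ be the Kummer map over a field $F\supset K$. We use the following standard facts \cite[Chapter I]{Mi}.

For each place $w$, cup product gives a perfect pairing $\cyc{\ ,\ }_w$ on $H^1(K_w,G)$ with values in $\Q/\Z$. The {\em Kummer subgroup} $\delta J(K_w)$ is its own orthogonal complement. It is the unramified subgroup if $w\nmid N$ is a place of good reduction. For two global classes the local pairings sum to zero. Finally, given subgroups $U_w\subset H^1(K_w,G)$, equal to the unramified subgroup for almost all $w$, the Poitou--Tate sequence
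\begin{equation}\label{PT}
H^1(K,G)\to\bigoplus_w H^1(K_w,G)/U_w\to
\{x\in H^1(K,G): x_w\in U_w^\perp \text{ for all } w\}^\vee
\end{equation}
is exact.

To avoid losing a factor of $2$ we need a quadratic refinement of the pairing. Assume that the curve has a rational point, so that $J$ has a theta bundle $\Theta$. Take $n$ even and $N=2n^2$, and set $\mathcal M=(\Theta\otimes[-1]^*\Theta)^{n/2}$. The theta group of $\mathcal M^{2n}$ is a central extension
\[
1\to\Gm\to\mathcal H\to G\to 1 .
\]
Let $Q:H^1(F,G)\to\Br F$ be the connecting map. Since $\mathcal M^{2n}$ is symmetric, $Q$ is a quadratic form; its polar form is the cup product up to sign, and it vanishes on $\delta J(F)$ \cite[\S 4]{PR}.

\begin{lem}\label{theta}
{\rm (a)} $Q$ vanishes on the image of $H^1(F,J[n])$. In particular, any two classes in this image have zero cup product.

{\rm (b)} If $\nu\in G(F)$ has order $N$ and lifts to $z\in\mathcal H(F)$ with $z^N=1$, then $Q$ vanishes on the image of $H^1(F,\cyc{\nu})$.
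\end{lem}

\begin{proof}
(a) Let $Q'$ be the quadratic form on $H^1(F,J[n])$ attached to $\mathcal M$. It is killed by $2n$, because $2Q'(x)=\pm\, x\cup x$. Taking $2n$-th tensor powers maps the theta group of $\mathcal M$ to $\mathcal H$, inducing the inclusion $J[n]\subset G$ and the $2n$-th power on $\Gm$. Hence $Q$ restricts to $2nQ'=0$.

(b) The element $z$ splits the extension over $\cyc{\nu}$.
\end{proof}

\begin{lem}\label{constant}
Let $X$ be a smooth curve over a $p$-adic field $F$, and let $\J\to X$ be an abelian scheme with an isomorphism $\J[N]\cong G\times X$. The subgroup $\delta\J_\tau(F)\subset H^1(F,G)$ is a locally constant function of $\tau\in X(F)$. So is $\delta(\sigma(\tau))$ for each section $\sigma$.
\end{lem}

\begin{proof}
Multiplication by $N$ is a $G$-torsor over $\J$, so $\delta$ is a locally constant map from $\J(F)$ to the finite set $H^1(F,G)$. The map $\J(F)\to X(F)$ is a proper submersion, so it sends each fibre of $\delta$ to an open and closed set.
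\end{proof}

\subsection{Closed points with a distinguished place}
Let $X$ be a smooth affine geometrically connected curve over $K$, with completion $\overline X$ and reduced boundary $\partial$. For $F\supset K$, let $\Pic(\overline X_F,\partial)$ be the group of divisors on $X_F$ modulo divisors of functions equal to $1$ on $\partial$. Its degree zero part is the group of $F$-points of a generalized Jacobian.

The next lemma is a variant of \cite{MB}. There all places above $w$ are put into one open set. Here a single place is, and the others are made too large to matter.

\begin{lem}\label{points}
Let $\tau_0\in X(K)$. Let $S$ be a finite set of finite places such that $\overline X$ has a smooth projective model over $\O_{K,S}$ in which the closures of $\tau_0$ and $\partial$ are disjoint. Let $K'/K$ be Galois of degree dividing $m$, with completions $K'_w$. For $w\in S$, let $\Omega_w\subset X(K_w)$ be a neighborhood of a point $\tau_w$ such that
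\[
\tau_w-\tau_0\in m\Pic(\overline X_{K_w},\partial).
\]
Then there is a finite reduced subscheme $Z\subset X$, whose closure misses that of $\partial$, such that for each $w\in S$ the scheme $Z_{K_w}$ is the disjoint union of a point of $\Omega_w$ and a $K'_w$-scheme.
\end{lem}

\begin{proof}
Set $D=(1+jm)\tau_0$ with $j\gg0$. For $w\in S$ we can write $D-\tau_w=[K'_w:K_w]D_w$ in $\Pic(\overline X_{K_w},\partial)$, with $\deg D_w\geq j$. The functions in $H^0(\overline X_{K'_w},\O(D_w))$ that equal $1$ on $\partial$ form an affine space of effective divisors on $X_{K'_w}$, without base points and with reduced general member. Choose a general $K_w$-point of its Weil restriction. The conjugates of the resulting divisor are reduced, pairwise disjoint and miss $\tau_w$. Its norm to $X_{K_w}$ is therefore a reduced divisor which is a $K'_w$-scheme. Adding $\tau_w$, we get a reduced divisor $D+\dv(f_w)$ of the required shape, with $f_w|_\partial=1$. By Krasner's lemma the shape persists for functions near $f_w$.

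On the model, $H^1(\O(D-\partial))=0$ because $j$ is large. So the integral sections $f$ of $\O(D)$ with $f|_\partial=1$ form a nonempty coset of a finitely generated $\O_{K,S}$-module, compatibly with base change. As $\O_{K,S}$ is dense in $\prod_{w\in S}K_w$, one such $f$ is close to every $f_w$. Take $Z=D+\dv(f)$.
\end{proof}

\section{A Noether--Lefschetz theorem over number fields}

In this section we prove Theorem \ref{NL}. Put $k=K_v$, a finite extension of $\Q_p$. We may assume that $n$ is even. We may also assume that $K$ is totally imaginary, by passing to a quadratic extension in which $v$ splits and over which the blown-up points stay irreducible. Let $g$ be the sectional genus, and set
\[
N=2n^2,\qquad r=g(2+[k:\Q_p]),\qquad m=N^{2gr}\,|\mathrm{GL}_{2g}(\Z/N\Z)| .
\]
For a $g$-dimensional abelian variety $J$ over $k$, every finite quotient of $J(k)$ is generated by $r$ elements.

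\subsection{The pencil}
We use Hilbert's irreducibility theorem together with approximation at finitely many places \cite{Ek}. The variety of pairs consisting of a pencil in $|\L|$ and one of its base points is irreducible. Hence there is a Lefschetz pencil over $K$ that has a member in $\Omega$ and whose base scheme is a single closed point off $E_P$. Blowing up that point gives a fibration $h:Y\to\P^1$ with section $E_P$. Let $j:T\hookrightarrow\P^1$ be the locus of smooth fibres, $\J=\Pic^0_{Y/\P^1}$, and $\G=\J[N]|_T$.

\begin{lem}\label{pencil}
{\rm (a)} There are singular fibres, and they are geometrically irreducible. The geometric monodromy of $\G$ spans the endomorphism ring of a stalk.

{\rm (b)} The Kummer map $\J(\P^1)\to H^1(\P^1,j_*\G)$ is surjective.

{\rm (c)} The group $\J(\P^1)$ is finitely generated, and on each smooth fibre its elements restrict to classes that come from $\Pic W$.
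\end{lem}

\begin{proof}
(a) Since $W(\C)$ is simply connected, the vanishing cycles generate the first homology of a smooth fibre, and they are conjugate up to sign \cite[Chapters 2 and 3]{Vo}. As $g>0$, they exist and are nonzero, which gives the first statement. With coefficients in $\overline\F_\ell$, a nonzero stable subspace pairs nontrivially with some vanishing cycle. By the Picard--Lefschetz formula it contains that cycle, and hence all of them. So the monodromy is absolutely irreducible modulo every prime $\ell$. Now apply Burnside's theorem and Nakayama's lemma.

(b) By (a), $\J$ is a N\'eron model with connected fibres \cite[\S 9.5]{BLR}. Thus $j_*\G=\J[N]$, and multiplication by $N$ on $\J$ is \'etale and surjective. Moreover $R^1h_*\Gm=\J\times\Z$. Since $h$ has a section, the Leray spectral sequence embeds $H^1(\P^1,\J)$ in $\Br Y/\Br\P^1$. This group is zero because $Y$ is a blow-up of $\P^2_K$.

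(c) The same spectral sequence gives $\J(\P^1)\subset\Pic Y/\Pic\P^1$. The group $\Pic Y$ is generated by $\Pic W$ and the new exceptional divisor, which restricts to $\L$ on each smooth fibre.
\end{proof}

\subsection{A generic fibre and its level structure}
The order of choices matters: we first fix a cover of $T$, and only then a fibre that is generic for it.

Pick $t_*\in T(K)$, put $M=\G_{t_*}(\overline K)$, and let $K_0$ be the field of definition of its elements. Let $T_1$ be the component of $\Isom(M,\G)_{K_0}$ through $s_*=(t_*,\mathrm{id})$. The map $s\mapsto s-s_*$ sends $T_1$ to the generalized Jacobian $\mathbf J$ of $(\overline T_1,\partial)$. Choose a connected finite \'etale Galois cover $T^\dagger\to T$, with group $\Pi$ and field of constants $K_1$, so large that:
\begin{enumerate}
\item[(i)] it dominates $T_1$, and $T^\dagger\to T_1\to\mathbf J$ is $m$ times a morphism;
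\item[(ii)] each element of $M=\G(T^\dagger)$ lifts to a section $z$ of the relative theta group $\mathcal H$ with $z^N=1$;
\item[(iii)] the completion of $T^\dagger$ has a $K_1$-point $c$ over a singular fibre whose node has $K_1$-rational branches.
\end{enumerate}
Conditions (i) and (ii) ask that certain finite \'etale covers have sections, and (iii) holds after enlarging the constants.

The group $\J_c$ is an extension of an abelian variety by $\Gm$. The elements of $M$ that extend to sections of $\J$ over $c$ form a copy of $\J_c[N]$. Let $\nu\in M$ generate the $N$-torsion of the torus. By the Picard--Lefschetz formula, $\J_c[N]=\nu^\perp$.

For each closed point $b\in\P^1\setminus T$, choose a place $v_b$ that splits completely in $K(b)$. Take these places distinct and of large residue characteristic. Then choose $t_0\in T(K)$ such that:
\begin{enumerate}
\item[(iv)] the fibre $C_0=h^{-1}(t_0)$ lies in $\Omega$;
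\item[(v)] $t_0$ meets $b$ with multiplicity one modulo $v_b$, for each $b$;
\item[(vi)] the fibre of $T^\dagger$ over $t_0$ is a single point $t^\dagger=\Spec K^\dagger$.
\end{enumerate}
Let $J$ be the Jacobian of $C_0$, let $G=J[N]$, and let $\Gamma\subset J(K)$ be the image of $\J(\P^1)$. We have $\Gal(K^\dagger/K)=\Pi$, and evaluation at $t^\dagger$ identifies the $\Pi$-modules $M$ and $G$.

\begin{lem}\label{generic}
Suppose that $x\in H^1(K,G)$ vanishes over $K^\dagger$ and lies in the Kummer subgroup at every $v_b$. Then $x\in\delta\Gamma$.
\end{lem}

\begin{proof}
The class $x$ is inflated from some $\xi\in H^1(\Pi,M)\subset H^1(T,\G)$, and it is the value of $\xi$ at $t_0$. By (v), the pencil gives $C_0$ a regular model at $v_b$ with geometrically integral special fibre. So the N\'eron model of $J$ is connected there, and the points of $J$ over the maximal unramified extension form an $N$-divisible group. Therefore $x$ is unramified at $v_b$.

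By Beckmann's theorem \cite{Be} (see \cite[\S 3]{Le} for covers with constants), condition (v) also implies that the inertia group of $v_b$ in $\Pi$ is a geometric inertia group above $b$. Thus $\xi$ vanishes on all geometric inertia groups, which means that $\xi\in H^1(\P^1,j_*\G)$. Apply Lemma \ref{pencil}(b).
\end{proof}

Let $X$ be the component of $\Isom(G\times T,\G)$ through the $K$-point $\tau_0=(t_0,\mathrm{id})$. It is a smooth affine geometrically connected curve over $K$. For every point $\tau$ of $X$ we have an identification $\J_\tau[N]=G$, which respects Weil pairings because $X$ is connected.

By a {\em split prime} we mean a place $q\nmid N$ of good reduction for $J$ together with a $K$-embedding $K^\dagger\subset K_q$. Then $G$ is constant over $K_q$. Let $\mathcal F_q\subset H^1(K_q,G)$ be generated by $H^1(K_q,\cyc{\nu})$ and the unramified classes with values in $\nu^\perp$.

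\begin{lem}\label{degenerate}
For all but finitely many split primes $q$, there is a point $\tau_q\in X(K_q)$ such that
\[
\tau_q-\tau_0\in m\Pic(\overline X_{K_q},\partial)
\qquad\text{and}\qquad
\mathcal F_q\subset\delta\J_{\tau_q}(K_q).
\]
\end{lem}

\begin{proof}
The identification $M=G$ gives $X_{K^\dagger}\cong T_1\times_{K_0}K^\dagger$, and so a map $T^\dagger\times_{K_1}K^\dagger\to X_{K^\dagger}$ sending $t^\dagger$ to $\tau_0$. Let $s$ be a $K_q$-point of the source close to $c$, and let $\tau_q$ be its image. The first assertion follows from (i), applied to $s$ and $t^\dagger$.

The description of $\J$ and its sections near $c$ spreads out over almost all primes. Hence $\J_s$ has a semiabelian model with connected fibres over the integers of $K_q$, whose reduction is that of $\J_c$. The elements of $\nu^\perp$ are integral points of this model, and $\nu$ reduces into the torus. By Lang's theorem, unramified classes with values in $\nu^\perp$ die in $H^1(K_q,\J_s)$. Raynaud's uniformization \cite{BL} lifts the torus to an analytic homomorphism $\Gm\to\J_s$ that maps $\mu_N$ onto $\cyc{\nu}$. So $H^1(K_q,\cyc{\nu})$ dies as well, by Hilbert's Theorem 90.
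\end{proof}

\subsection{Auxiliary primes}
Let $\chi_1,\dots,\chi_r$ generate the character group of $J(k)/(nJ(k)+\Gamma)$. By local duality for $J[n]$, there are classes $\alpha_i\in H^1(k,G)$, in the image of $H^1(k,J[n])$, such that
\[
\cyc{\alpha_i,\delta y}_v=\chi_i(y)\qquad\text{for all } y\in J(k).
\]

\begin{lem}\label{auxiliary}
There are distinct split primes $q_1,\dots,q_r\neq v$ to which Lemma \ref{degenerate} applies, and classes $a_1,\dots,a_r\in H^1(K,G)$, such that each $a_i$ equals $\alpha_i$ at $v$, lies in $\mathcal F_{q_l}$ at every $q_l$, and lies in the Kummer subgroup at all other places.
\end{lem}

\begin{proof}
Suppose that $q_l$ and $a_l$ have been found for $l<i$, with the $q_l$ different from the $v_b$. Let $\mathcal S\subset H^1(K,G)$ be the finite group of classes that lie in the Kummer subgroup outside $v,q_1,\dots,q_{i-1}$. Let $\mathcal S_0\subset\mathcal S$ consist of those that vanish over $K^\dagger$. Define $\lambda:\mathcal S\to\Z/N\Z$ by
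\[
\lambda(x)/N=-\cyc{\alpha_i,x}_v .
\]
Then $\lambda(\mathcal S_0)=0$ by Lemma \ref{generic}, and $\lambda(a_l)=0$ for $l<i$ by Lemma \ref{theta}(a).

Evaluation of cocycles gives a homomorphism
\[
\Gal(\overline K/K^\dagger)\to\Hom(\mathcal S/\mathcal S_0,G).
\]
Its image is stable under $\Pi$, and hence under $\End G$ by Lemma \ref{pencil}(a). So the image has the form $\mathcal Y\otimes G$ for a subgroup $\mathcal Y\subset\Hom(\mathcal S/\mathcal S_0,\Z/N\Z)$. No nonzero element of $\mathcal S/\mathcal S_0$ is annihilated by $\mathcal Y$, so the homomorphism is surjective. Fix $\eta\in G$ with $e_N(\nu,\eta)$ of order $N$. Chebotarev's theorem over $K^\dagger$ now gives infinitely many split primes $q$ with
\begin{equation}\label{frob}
x(\mathrm{Frob}_q)=\lambda(x)\,\eta\qquad\text{for all }x\in\mathcal S .
\end{equation}
Choose such a prime $q=q_i$, different from all earlier places and satisfying Lemma \ref{degenerate}. By (\ref{frob}), the classes $a_l$ with $l<i$ vanish at $q$.

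By local duality there is $\rho\in H^1(K_q,\cyc{\nu})$ such that, for unramified $\beta\in H^1(K_q,G)$,
\begin{equation}\label{rho}
\cyc{\rho,\beta}_q=d/N\quad\text{when}\quad e_N(\nu,\beta(\mathrm{Frob}_q))=e_N(\nu,\eta)^d .
\end{equation}
Then $\cyc{\alpha_i,x}_v+\cyc{\rho,x}_q=0$ for all $x\in\mathcal S$. Apply (\ref{PT}) with $U_w=0$ at $v,q_1,\dots,q_{i-1}$ and with the Kummer subgroup elsewhere. We obtain a class $a_i$ that equals $\alpha_i$ at $v$, vanishes at $q_1,\dots,q_{i-1}$, equals $\rho+\beta$ at $q$ with $\beta$ unramified, and lies in the Kummer subgroup at all other places.

It remains to show that $\beta$ has values in $\nu^\perp$. The class $Q(a_i)\in\Br K$ vanishes at every place other than $q$; at $v$ this is Lemma \ref{theta}(a). By reciprocity $Q(\rho+\beta)=0$. Also $Q(\beta)=0$ since $\beta$ is a Kummer class, and $Q(\rho)=0$ by (ii) and Lemma \ref{theta}(b). Thus $\cyc{\rho,\beta}_q=0$, and we conclude by (\ref{rho}).
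\end{proof}

\subsection{Proof of Theorem \ref{NL}}
Cocycles for the $a_i$ define a homomorphism $\Gal(\overline K/K)\to G^r\rtimes\Aut G$. Its kernel cuts out a Galois extension $K'/K$ of degree dividing $m$, over which all the $a_i$ vanish.

Let $S$ be a finite set of finite places containing $v$, the $q_l$ and the divisors of $N$. Enlarge $S$ until $X$ has a model as in Lemma \ref{points} over which $\J$ is an abelian scheme, and the $a_i$ are unramified outside $S$. At $q_l$ take the point $\tau_{q_l}$ of Lemma \ref{degenerate}, and at every other $w\in S$ take $\tau_w=\tau_0$. By Lemma \ref{constant}, each $\tau_w$ has a neighborhood $\Omega_w$ on which the Kummer subgroup is constant. Shrink $\Omega_v$ so that it maps into $\Omega$ and $\delta(\sigma(\tau))$ is constant on it for all $\sigma\in\J(\P^1)$.

Let $Z\subset X$ be given by Lemma \ref{points}. Let $\tau\in Z$ be the closed point below the distinguished point of $\Omega_v$, and let $L\subset k$ be its residue field. Call the corresponding place $\tilde v$. Let $C\in\Omega$ be the member of the pencil at $\tau$, with Jacobian $\J_\tau$.

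Take $D\in\J_\tau(L)$, so that $\delta D\in H^1(L,G)$. We claim that $\cyc{a_i,\delta D}_{\tilde w}=0$ at each finite place $\tilde w\neq\tilde v$ of $L$. Let $w$ be the place of $K$ below $\tilde w$. There are three cases.
\begin{itemize}
\item If $w\notin S$, then $\J_\tau$ has good reduction at $\tilde w$, and both classes are unramified.
\item If $w\in S$ and $L_{\tilde w}\supset K'_w$, then $a_i$ vanishes at $\tilde w$.
\item Otherwise $\tilde w$ is the distinguished point of $\Omega_w$ for some $w\neq v$. Both classes then lie in the Kummer subgroup of $\J_\tau$, by Lemmas \ref{degenerate} and \ref{auxiliary}.
\end{itemize}
Since $L$ has no real places, reciprocity gives $\cyc{\alpha_i,\delta D}_v=0$ for all $i$.

By the choice of $\Omega_v$, we have $\delta D=\delta y$ in $H^1(k,G)$ for some $y\in J(k)$. All the $\chi_i$ vanish on $y$, so $y=\sigma(t_0)+ny'$ with $\sigma\in\J(\P^1)$ and $y'\in J(k)$. Using $\Omega_v$ again, we find $D'\in\J_\tau(k)$ with $\delta D=\delta(\sigma(\tau)+nD')$. Since $n\mid N$, it follows that
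\[
D\in\sigma(\tau)+n\J_\tau(k).
\]
The class $\sigma(\tau)$ comes from $\Pic W$ by Lemma \ref{pencil}(c). Finally $\Pic C$ is generated by $\J_\tau(L)$ and $E_P|_C$, which completes the proof. \qed

\section{Power series and class groups of models}

Let $R$ be an arithmetic singularity. Recall that $\Cl R$ is finite. Indeed, it is the Picard group of a resolution modulo the exceptional curves \cite{Li}. The intersection matrix is nondegenerate, and the numerically trivial classes embed in $\Pic^0$ of a thickened exceptional curve, which is proper over a finite ring.

\begin{prop}\label{necessary}
For each model $A$ of $R$, the group $\Cl A$ contains $\omega_R$ and all the $V_e$.
\end{prop}

\begin{proof}
The ring $A$ has a canonical module, whose completion is $\omega_R$. If $\mathfrak p$ is a minimal prime of $pA$, then $\mathfrak pR$ is reduced by excellence. So $p$ has the same multiplicity along all of its components, and $V_e$ is a sum of such divisors $\mathfrak pR$.
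\end{proof}

\subsection{Coordinate changes}
Let $k$ be a $p$-adic field with integers $\O$ and uniformizer $\pi$. Let $\T$ be the $\pi$-adic completion of $\O[z_1,z_2]$, so that $\T_k=\T[1/\pi]$ is the ring of the closed unit bidisc. Write $f_i=\partial f/\partial z_i$. We need a $\pi$-adic form of Tougeron's lemma; it takes the place of \cite[V, Lemma 2.2]{Ru} in \cite{BN1}.

\begin{lem}\label{tougeron}
Let $f\in\T$ and let $I\subset\T_k$ be an ideal. There is an integer $\mu\geq1$ with the following property. If $f'-f\in\pi^\mu\T\cap I\cdot(f,f_1,f_2)^2$, then some automorphism of $\T$, congruent to the identity modulo $I\cap\T$, carries $(f)$ to $(f')$.
\end{lem}

\begin{proof}
Put $\mathfrak b=I\cap\T$ and $\mathfrak c=(f)+\mathfrak b(f_1,f_2)^2$. Choose $\mu$ so that $\pi^{\mu-1}$ kills the $\pi$-power torsion of $\T/\mathfrak c$. Then $f'-f\in\pi\mathfrak c$. After dividing $f'$ by a unit, we have $f'=f+\sum c_{ij}f_if_j$ with $c_{ij}\in\pi\mathfrak b$. Expand
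\[
f(z+\epsilon)=f+\sum f_i\epsilon_i+\sum q_{ab}(z,\epsilon)\epsilon_a\epsilon_b
\]
and substitute $\epsilon_a=\sum_j x_{aj}f_j$. The result equals $f'$ provided that
\[
x_{ij}=c_{ij}-\sum_{a,b}q_{ab}(z,\epsilon)\,x_{ai}x_{bj}.
\]
The right side is a contraction on matrices with entries in $\pi\mathfrak b$, so there is a solution. The automorphism is $z\mapsto z+\epsilon$.
\end{proof}

\subsection{Prescribing the horizontal divisors}
Both remaining theorems follow from the next statement.

\begin{prop}\label{main}
Let $B\supset\O[u]$ be a normal domain, finite over $\O[u]$, and let $R$ be its completion at a maximal ideal $x$ containing $\pi$. Let $\Phi\subset\Cl R$ be generated by the classes of the minimal primes of $\pi B_x$. Then every subgroup $H\subset\Cl R$ containing $\Phi$ and $\omega_R$ is the class group of a model of $R$.
\end{prop}

\begin{proof}
{\em A plane model.} The curve $\Spec B[1/\pi]$ is smooth over $k$. Take a finite-dimensional space of functions on it that restricts onto every geometric subscheme of length at most $4$, and let $y$ be a general element, scaled to lie in $B$. The usual count of conditions shows that $(u,y)$ is an immersion whose image has only ordinary double points. Let $f\in\O[u,y]$ be the minimal polynomial of $y$, and form $\T$ with $(z_1,z_2)=(u,y)$. By excellence, the normalization of $\T/(f)$ is the $\pi$-adic completion $\widehat B$. Let $Z_0$ be the reduced scheme of nodes in the bidisc. Its ideal in $\T_k$ is $I_0=(f,f_1,f_2)$.

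Taking closures gives a homomorphism $\Pic B[1/\pi]\to\Cl R/\Phi$. It is onto. Indeed, $\Cl R$ is generated by height one primes $\mathfrak q$ not containing $\pi$. For these $R/\mathfrak q$ is finite over $\O$, so $B$ surjects onto it and $\mathfrak q$ is extended from $B$. By Bertini's theorem we can represent generators of $H/\Phi$ by reduced effective divisors $Z_1,\dots,Z_s$, disjoint from each other and from the nodes. Discard their points outside the bidisc, which have trivial class, and omit any $Z_j$ that is empty. Let $I\subset\T_k$ be the ideal of $Z_1\cup\dots\cup Z_s$. Then $f\in I\cdot I_0^2$.

{\em A base locus over a number field.} Choose a number field $K$ with a place $v$ such that $K_v=k$. For $0\leq j\leq s$ choose a {\em field} $K_j\supset K$ with $\Spec(K_j\otimes_Kk)\cong Z_j$. This is possible by Krasner's lemma, imposing an Eisenstein condition at another place. Approximate the coordinates of $Z_j$ by elements of $K_j$. By interpolation, this small displacement of $\bigcup Z_j$ is induced by a map $z\mapsto z+\epsilon(z)$ with $\epsilon_1,\epsilon_2\in\pi\T$, which is an automorphism of $\T$. After transforming $f$ by it, we may assume that each $Z_j$ is the base change of a single closed point of $\mathbb A^2_K$. The equation $f\in\T$ need no longer be a polynomial.

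Let $W$ be the blow-up of $\P^2_K$ at these closed points, with exceptional divisors $E_j$, and at a rational point $P$ on the line at infinity. For $d\gg0$ the bundle
\[
\L=\O(d)(-2E_0-E_1-\dots-E_s-E_P)
\]
satisfies the hypotheses of Theorem \ref{NL}. Take $\mu$ from Lemma \ref{tougeron}. Let $\Omega\subset|\L|(k)$ be the open set of members having an affine equation $f'\in f+\pi^\mu\T$. The polynomials in $I\cdot I_0^2$ are dense in that ideal, so $\Omega$ is nonempty for $d\gg0$.

{\em The model.} Apply Theorem \ref{NL} with $n=|\Cl R|$, obtaining $L\subset k$ and $C\in\Omega$. Choose its equation $f'$ with coefficients in the discrete valuation ring $\O'=L\cap\O$. Let $B'$ be the normalization of $\O'[z_1,z_2]/(f')$. Its generic fibre is the part of $C$ over $\mathbb A^2$. Lemma \ref{tougeron} gives an isomorphism $\widehat{B'}\cong\widehat B$ of $\pi$-adic completions that preserves $Z_1,\dots,Z_s$. Let $A$ be the localization of $B'$ at the maximal ideal corresponding to $x$. Then $A$ is a model of $R$.

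Since $B'/\pi B'\cong B/\pi B$, the vertical primes of $A$ generate $\Phi$, and the same holds for the corresponding localization of $B'\otimes_{\O'}\O$. Therefore $\Cl A/\Phi$ is the image of
\[
\Pic C\to\Pic C_k\to\Cl R/\Phi .
\]
The target is killed by $n$, so this is also the image of $\Pic W$. The classes $\O(1)$ and $E_P$ are supported at infinity and map to zero. For $j\geq1$ the class $E_j$ maps to $Z_j$. By adjunction $\omega_C=\O(d-3)(-E_0)|_C$, so $E_0$ maps to $-\omega_R$. Hence $\Cl A=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
The ring $A$ is the local ring of a closed point $x$ on a normal projective flat curve over $\Z$. Extend scalars to $\Z_p$ and keep the component through $x$. This preserves normality, the completion at $x$, and the vertical primes through $x$. Choose a section $s_0$ of an ample bundle that is nonzero at $x$ and at the generic points of the special fibre. Choose a section $s_1$ of a high power, say the $a$-th, with no zero in common with $s_0$. Then $u=s_1/s_0^a$ is a finite map to $\P^1_{\Z_p}$. Apply Proposition \ref{main} to the preimage $\Spec B$ of $\mathbb A^1$.
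\end{proof}

\subsection{Joining the vertical branches}
For Theorem \ref{tame} we place all branches of equal multiplicity on one component.

\begin{lem}\label{patch}
Every tame arithmetic singularity $R$ arises as in Proposition \ref{main} with $\Phi$ generated by the $V_e$.
\end{lem}

\begin{proof}
After an unramified extension of $\O$ inside $R$, we may assume that both have the same residue field $\F$. Let $\mathfrak p_i$ be the minimal primes of $\pi R$, let $e_i$ be the multiplicity of $\pi$ along $\mathfrak p_i$, and let $\kappa_i$ be the local field $\Frac(R/\mathfrak p_i)$. The image of $R$ in $\prod\kappa_i$ contains all elements of large valuation. So we can choose $u\in R$ whose valuation in each $\kappa_i$ is positive and prime to $p$. Then $R$ is finite over $\O[[u]]$, and each $\kappa_i$ is separable over $\F((u))$.

Put $F=k(u)$ and $F_1=\Frac\O[[u]]$. Let $F_2$ be the fraction field of the $\pi$-adic completion of $\O[u^{-1}]$. Both $F_1$ and $F_2$ lie in the $\pi$-adic completion $F_0$ of $F_1$. We have $\Frac R\otimes_{F_1}F_0=\prod F_{0,i}$, where $F_{0,i}$ is the completion at $\mathfrak p_i$. By tameness, $F_{0,i}$ is obtained from the unramified extension of $F_0$ with residue field $\kappa_i$ by adjoining $(\pi\phi_i)^{1/e_i}$ for a unit $\phi_i$. Only the class of $\phi_i$ in $\kappa_i^*/\kappa_i^{*e_i}$ matters.

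For each value $e$ of the $e_i$, choose a finite separable field extension $\kappa$ of $\F(u)$ with
\[
\kappa\otimes_{\F(u)}\F((u))\cong\prod_{e_i=e}\kappa_i ,
\]
and an element of $\kappa$ that approximates the residues of the $\phi_i$. Lift $\kappa$ to an extension of $F$ of the same degree, inert for the Gauss valuation, and lift the element to a unit $\phi$. Adjoining $(\pi\phi)^{1/e}$ gives a field $F^{(e)}$. The Gauss valuation extends uniquely to $F^{(e)}$, with ramification index $e$, and $F^{(e)}\otimes_FF_0\cong\prod_{e_i=e}F_{0,i}$.

By patching \cite[\S 5 and Theorem 7.1]{HH}, finite \'etale algebras over $F_1$ and $F_2$ that agree over $F_0$ come from one over $F$. Thus there is a finite \'etale $F$-algebra $F'$ with
\[
F'\otimes_FF_1\cong\Frac R,\qquad F'\otimes_FF_2\cong\prod_eF^{(e)}\otimes_FF_2 .
\]
The first isomorphism shows that $F'$ is a field. Let $B$ be the integral closure of $\O[u]$ in $F'$. By excellence $B\otimes_{\O[u]}\O[[u]]=R$, so $R$ is the completion of $B$ at the unique point $x$ above $(\pi,u)$. By the second isomorphism, $\pi B$ has exactly one minimal prime of each multiplicity $e$. Its extension to $R$ is the sum of the $\mathfrak p_i$ with $e_i=e$. The multiplicities of $p$ and $\pi$ are proportional, so these sums are the nonzero divisors $V_e$.
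\end{proof}

\begin{proof}[Proof of Theorem \ref{tame} and Corollary \ref{ufd}]
Necessity is Proposition \ref{necessary}. Sufficiency follows from Lemma \ref{patch} and Proposition \ref{main}. If the fibre is reduced, the only nonzero $V_e$ is the principal divisor $\dv(\pi)$. The trivial group then occurs exactly when $\omega_R$ is free, which means that the Cohen--Macaulay ring $R$ is Gorenstein.
\end{proof}

\section{Double points and cones}

We revisit the singularities of \cite{BN1}, with the prime $p$ in place of one coordinate.

\begin{ex}
The $\mathbf A_{n-1}$ singularity $\Z_p[[x,y]]/(xy-p^n)$ has class group $\Z/n\Z$ and reduced fibre. Every subgroup is the class group of a model. More generally, this holds for every normal ring $\Z_p[[x,y]]/(f)$ with $f$ nonzero and reduced modulo $p$.
\end{ex}

\begin{ex}\label{Dn}
Let $p$ be odd and $n\geq4$, and consider the $\mathbf D_n$ equation $x^2+y^2z+z^{n-1}$. Putting $y=p$ gives a reduced fibre, so all subgroups occur. Putting $z=p$ gives the tame singularity
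\[
R=\Z_p[[x,y]]/(x^2+py^2+p^{n-1}),
\]
with $\dv(p)=2V_2$, where $V_2$ has ideal $(x,p)$. This divisor is not principal, since it is regular and $R$ is not. So $R$ has no factorial model, and the subgroups that occur are those containing the class $V_2$ of order two. Thus the answer depends on the position of $p$, and not only on the Dynkin diagram.
\end{ex}

\begin{ex}
Let $f(x,y,z)$ be a cubic form over $\Z_p$ whose reduction is a smooth curve $E$ transverse to $z=0$, and let $R=\Z_p[[x,y]]/(f(x,y,p))$. One blow-up resolves $R$, and the computation of \cite[\S 5]{BN1} gives $\Cl R=\Pic E/\cyc{\O_E(1)}$. The fibre is reduced, so every subgroup occurs. This includes the subgroups generated by classes of degree zero, which the construction in \cite{BN1} for complex cones reaches only up to index three.
\end{ex}

Our proof gives no useful bound on the degree of $L$, and it says nothing about the rank of the Jacobian of $C$. This leaves a natural problem.

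\begin{ques}
Can one take $L=K$ in Theorem \ref{NL}? Can one arrange that $\Pic W\to\Pic C$ itself is surjective?
\end{ques}

\end{document}
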